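\documentclass[pra,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Riccati solutions for decoherence in a driven $n$-level system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin in a time-dependent field can be followed through one scalar Riccati equation, and Rau and Zhao showed that this remains so under uniform decoherence. We determine all constant Lindblad generators that permit such a solution, for any number of levels. More generally, we find the least number of scalar Riccati equations from which a given expectation value can be built by quadratures. It is read off from the way the generator couples the multipoles of the density matrix. One equation gives the full evolution precisely when, apart from a static field, the generator is triangular in the multipoles with scalar diagonal blocks. The only other solvable cases have rank-dependent static fields or an $so(4)$ structure on a band of multipoles. The solutions hold for arbitrary driving. Their optimality holds, at all but countably many decoherence strengths, for every finite sum of sinusoidal fields that does not oscillate along a single axis and whose fastest component is not circularly polarized. For three levels driven by such fields, with the usual terms for decay, dephasing and detuning, only relaxation at a single rate to a fixed state is solvable. Otherwise no finite number of Riccati equations gives even one level population.
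\end{abstract}

\maketitle

\section{Riccati equations for a general master equation}

Unitary integration writes a propagator as a product of exponentials and leaves only classical equations for the exponents \cite{WN,Rau98}. Rau and Wendell \cite{RW} for two levels, and Rau and Zhao \cite{RZ03} for three, applied it to decoherence that damps all traceless parts of the density matrix at one rate. The whole evolution then follows from a single scalar Riccati equation. Here we find every model of decoherence for which this happens, and the exact number of such equations needed in all other cases.

Take $n=2j+1\ge2$ levels, the spin-$j$ matrices $\bv J$, and the master equation \cite{GKSL}
\begin{equation}
\dot\rho=-i[\bv h(t)\cdot\bv J,\rho]+\Gamma\D\rho,\qquad
\D\rho=-i[H_0,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).
\label{master}
\end{equation}
The constant operators $H_0=H_0^\dagger$ and $L_k$ are arbitrary, so level splittings and detunings are included. The number $\Gamma>0$ sets their overall scale. The model of \cite{RZ03} has $j=1$ and $\D\rho=\mathcal I\,\Tr\rho/n-\rho$.

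Later work has gone in two directions. General Hamiltonians and Lindblad operators have been reduced to coupled nonlinear equations or to matrix Riccati equations \cite{RZ05,VR,CK,Scopa}. That leaves open when these can be replaced by scalar ones. On the other hand, multipoles of different rank evolve independently in any field $\bv h(t)$ \cite{PS}, and each decays at its own rate under rotationally invariant noise \cite{Muller,RL}. Together these facts give a solvable family with $n-1$ rates. For the converse question, Singer \cite{Singer} characterized solvability by second-order equations in terms of the differential Galois group; see also \cite{NP}. Applying his criterion requires knowing that group. Solvability by quadratures can be read from the coefficient matrices for certain rational systems with small coefficients \cite{BG}. Our main step is to obtain the required information for Eq.~(\ref{master}) with sinusoidal fields of any strength.

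On the space $M$ of complex $n\times n$ matrices, define
\begin{equation}
K_ax=-i[J_a,x],\qquad Q_ax=\{J_a,x\},\qquad a=x,y,z.
\end{equation}
The $K_a$ obey $[K_x,K_y]=K_z$ and cyclic. Under them $M=V_0\oplus V_1\oplus\dots\oplus V_{n-1}$, where the multipole $V_l$ carries spin $l$. Let $P_l$ be the orthogonal projector on $V_l$, and put $\D_{l'l}=P_{l'}\D P_l$.

Draw an arrow $l\to l'$ whenever $l\ne l'$ and $\D_{l'l}\ne0$. A \emph{cluster} is a maximal set of ranks that can all be reached from one another along arrows. Paths of length zero are allowed. For a cluster $S$, write $V_S$ for the sum of its multipoles and $\D_S$ for the block of $\D$ on $V_S$. Because the trace is conserved, no arrow enters $0$, and $\{0\}$ is a cluster with $\D_{00}=0$.

We call a cluster \emph{regular} if it is $\{0\}$ or has one of two forms, in which all parameters are real.

(A) It is a single rank $l\ge1$, and $\D_{ll}=-\gamma+\bv b\cdot\bv K$. We assign it the \emph{shift} $\bv b$.

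(B) It is a band $l_0\le l\le l_1$ with $1\le l_0<l_1$, and the only nonzero blocks within it are
\begin{equation}
\D_{ll}=-\gamma+(\bv b+c_l\bv d)\cdot\bv K,\qquad
\D_{l,l-1}=\alpha_lP_l\,\bv d\cdot\bv Q\,P_{l-1},\qquad
\D_{l-1,l}=\beta_lP_{l-1}\,\bv d\cdot\bv Q\,P_l,
\label{band}
\end{equation}
where $\bv d\ne0$ and
\begin{equation}
c_l=\frac{l_0(l_1+1)}{l(l+1)},\qquad
\alpha_l\beta_l=-\frac{(l^2-l_0^2)\,[(l_1+1)^2-l^2]}{l^2(n^2-l^2)}.
\label{coeff}
\end{equation}
We assign it the two shifts $\bv b+\bv d$ and $\bv b-\bv d$.

Now fix an initial state $\rho_0$ and an observable $O$. A rank $l$ is \emph{present} in a matrix $x$ if $P_lx\ne0$. A cluster is \emph{active} if it lies on a path from a rank present in $\rho_0$ to a rank present in $O$. Define
\begin{equation}
r=\begin{cases}\text{the number of distinct shifts of the active clusters},&\text{if all of them are regular},\\
\infty,&\text{otherwise}.\end{cases}
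\end{equation}

For the lower bound we consider real fields with finitely many real frequencies, commensurate or not,
\begin{equation}
\bv h(t)=\sum_\nu\bv h_\nu e^{i\nu t},\qquad \bv h_{-\nu}=\bv h_\nu^*,
\label{field}
\end{equation}
subject to two conditions:

(i) the highest frequency $\nu_*>0$ is not circularly polarized, that is, $\bv h_{\nu_*}\cdot\bv h_{\nu_*}\ne0$;

(ii) the oscillating part $\bv h(t)-\bv h_0$ is not confined to a line.

\noindent Let $F$ be the function field generated over $\C$ by the exponentials in Eq.~(\ref{field}). We say that a function is \emph{obtained with $m$ Riccati equations} if it belongs to the last of a finite chain of fields $F=F_0\subset\dots\subset F_q$ of functions meromorphic on some disc. Each step adjoins an algebraic function, an integral, or the exponential of an integral, except that up to $m$ steps may adjoin a solution of $\dot y=a_0+a_1y+a_2y^2$. The coefficients at each step may be any functions already constructed. Nested Riccati equations and changes of variable built from such functions are therefore allowed.

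\medskip\noindent\textbf{Theorem.} \emph{(a) If $r$ is finite, then for every continuous $\bv h(t)$ and every $\Gamma$, the function $\langle O\rangle=\Tr[O\rho(t)]$ follows by quadratures from $r$ uncoupled scalar Riccati equations.}

\emph{(b) Let $\bv h(t)$ have the form (\ref{field}) and satisfy (i) and (ii). There is a countable set of values of $\Gamma$, depending only on $\bv h$ and $\D$, outside which $\langle O\rangle$ cannot be obtained with fewer than $r$ Riccati equations, for any $\rho_0$ and $O$. When $r=\infty$, no finite number suffices.}\medskip

We prove (a) here and (b) in the next two sections. First we explain form (B). It says that $V_S$ is the product space of two spins $j_1=(l_1+l_0)/2$ and $j_2=(l_1-l_0)/2$, with commuting generators $\bv K^{(1)},\bv K^{(2)}$ such that
\begin{equation}
\bv K=\bv K^{(1)}+\bv K^{(2)},\qquad
\D_S=-\gamma+(\bv b+\bv d)\cdot\bv K^{(1)}+(\bv b-\bv d)\cdot\bv K^{(2)}.
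\label{so4}
\end{equation}
To see this, consider the vector operator $\bv K^{(1)}-\bv K^{(2)}$, which changes $l$ by at most one. The standard matrix elements \cite{CS} of $T=i(K^{(1)}_z-K^{(2)}_z)$ are
\begin{equation}
\langle l\,m|T|l\,m\rangle=mc_l,\qquad
\langle l\,m|T|l\!-\!1\,m\rangle\langle l\!-\!1\,m|T|l\,m\rangle
=\frac{(l^2-m^2)(l^2-l_0^2)[(l_1+1)^2-l^2]}{l^2(4l^2-1)}.
\label{elements}
\end{equation}
The maps $x\mapsto\bv Jx$ and $x\mapsto-x\bv J$ are two commuting spins $j$ on $M$, with sum $i\bv K$ and difference $\bv Q$. Hence Eq.~(\ref{elements}) with $l_0=0$ and $l_1=n-1$ gives the elements of $Q_z$.

By the Wigner--Eckart theorem, the diagonal blocks of $\bv K^{(1)}-\bv K^{(2)}$ are $c_l\bv K$, and its off-diagonal blocks are multiples of those of $\bv Q$. Dividing the two products of elements, and including $(-i)^2$, gives Eq.~(\ref{coeff}). Conversely, any $\alpha_l,\beta_l$ with these products can be reached by rescaling the individual $V_l$, which leaves $\bv K$ unchanged. Thus Eqs.~(\ref{band}) and (\ref{coeff}) are equivalent to Eq.~(\ref{so4}). The splitting of $so(4)$ into two spins is familiar from hydrogen and from four-level Hamiltonians \cite{RSU}. Here it acts between multipoles.

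For any triple with the commutators of $\bv K$, the solution of $\dot W=\bv g(t)\cdot\bv K\,W$, $W(0)=1$, is \cite{WN,Rau98}
\begin{equation}
W[\bv g;\bv K]=e^{i\mu_+K_+}e^{i\mu_0K_z}e^{i\mu_-K_-}.
\end{equation}
Here $K_\pm=K_x\pm iK_y$, $g_\pm=g_x\pm ig_y$, all $\mu$ vanish at $t=0$, and
\begin{equation}
\dot\mu_+=-\tfrac i2g_--ig_z\mu_++\tfrac i2g_+\mu_+^2,\qquad
\dot\mu_0=-ig_z+ig_+\mu_+,\qquad
\dot\mu_-=-\tfrac i2g_+e^{\mu_0}.
\label{riccati}
\end{equation}
As usual, the product is restarted if $\mu_+$ approaches a pole. Only the first equation is of Riccati type, and it does not depend on the representation. The propagator within a regular cluster is $1$ for $S=\{0\}$, and otherwise
\begin{equation}
U_S=e^{-\Gamma\gamma t}\,W[\bv h+\Gamma\bv b;\bv K]
\quad\text{or}\quad
U_S=e^{-\Gamma\gamma t}\,W[\bv h+\Gamma(\bv b+\bv d);\bv K^{(1)}]\;W[\bv h+\Gamma(\bv b-\bv d);\bv K^{(2)}].
\end{equation}
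Each distinct shift therefore costs one Riccati equation.

Order the clusters so that all arrows between them point forward. The components $\rho_S$ of $\rho$ then follow in succession from
\begin{equation}
\rho_S(t)=U_S(t)\Big[\rho_S(0)+\Gamma\sum_{S'<S}\int_0^tU_S(\tau)^{-1}\D_{SS'}\,\rho_{S'}(\tau)\,d\tau\Big].
\label{duhamel}
\end{equation}
Clusters that cannot be reached from $\rho_0$ stay empty, and those from which $O$ cannot be reached do not affect $\langle O\rangle$. Only active clusters are needed, which proves (a).

All clusters are active when $\rho_0$ and $O$ contain every rank, and a band always has two distinct shifts. The theorem therefore fixes the reach of the method of \cite{RZ03}. \emph{One Riccati equation gives the full evolution for all fields if and only if, for some $\bv b$, the map $\D-\bv b\cdot\bv K$ is block triangular in some ordering of the multipoles, with scalar diagonal blocks.} For necessity at a prescribed $\Gamma$, note that rescaling time rescales $\Gamma$ and preserves (i) and (ii).

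The blocks on one side of the diagonal are arbitrary. For each ordering, the number of real parameters in this family is
\begin{equation}
\sum_{0\le l<l'<n}(2l+1)(2l'+1)+(n-1)+3=\frac{n^4}{2}-\frac{n(4n^2-1)}{6}+n+2,
\end{equation}
against $n^4-n^2$ for all generators. The counts are $28$ and $72$ for three levels, and their ratio tends to one half for large $n$.

Complete positivity does not reduce this count or exclude any regular form. Every map that preserves hermiticity and has traceless output has the Gorini--Kossakowski--Sudarshan form with a Hermitian coefficient matrix \cite{GKSL}. Adding $\gamma'(\mathcal I\,\Tr\rho/n-\rho)$ adds a positive multiple of the identity to that matrix, making it positive for large $\gamma'$. The only effect on the blocks is to subtract $\gamma'$ from each $\D_{ll}$ with $l\ge1$.

\section{Driving fields with several frequencies}

From now on (i) and (ii) are assumed. Put $N(t)=\bv h(t)\cdot\bv K$. By (ii), the operators $\bv h_\nu\cdot\bv K$ with $\nu\ne0$ span two independent real components of $\bv K$, so they generate all three under commutation.

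Let $\R$ be the ring of finite sums of exponentials whose frequencies are integer combinations of those of $\bv h$. These frequencies form a finitely generated free abelian group. Hence $\R$ is a ring of Laurent polynomials and has unique factorization. Its field of fractions is $F$. We shall use the fact that
\begin{equation}
\dot g=\mu g,\quad 0\ne g\in\R,\quad\mu\in\R
\quad\Longrightarrow\quad g\text{ is a single exponential}.
\label{unit}
\end{equation}
Indeed, highest frequencies add in a product, and so do lowest ones. Since $\dot g$ has no frequency absent from $g$, the function $\mu$ must be constant.

The first lemma concerns the field alone. Let $X$ be any finite-dimensional representation of the $K_a$ containing only integer spins. It is a sum of irreducible spaces, each having a real form on which the $K_a$ are antisymmetric. We write $(\cdot,\cdot)$ for the corresponding invariant bilinear form, which is positive on real vectors.

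\medskip\noindent\textbf{Lemma 1.} \emph{(a) If $v\in F\otimes X$ satisfies $\dot v=Nv+c$ with $c$ constant, then $v$ is constant and $\bv Kv=0$.}

\emph{(b) If $0\ne v\in\R\otimes X$ satisfies $\dot v=(N+\lambda)v$ with $\lambda\in\R$, then $v=f(t)w$, where $w$ is constant and $\bv Kw=0$.}\medskip

\emph{Proof.} (a) Write $v=p/g$ over $\R$, with no factor common to $g$ and all components of $p$. The equation gives $\dot g\,p=g(\dot p-Np-gc)$, so $g$ divides $\dot g$. By (\ref{unit}), $g$ is a unit, and therefore $v=\sum_\nu v_\nu e^{i\nu t}$ is a finite sum.

We may take $X$ irreducible. For spin zero, $\dot v=c$ forces $v$ to be constant, since $\dot v$ has no constant term. For spin $l\ge1$, suppose that the highest frequency $\nu$ of $v$ is positive. The terms of frequency $\nu+\nu_*$ give $(\bv h_{\nu_*}\cdot\bv K)v_\nu=0$. By (i), a complex rotation takes $\bv h_{\nu_*}\cdot\bv K$ to a nonzero multiple of $K_z$. The kernel of $K_z$ is the $m=0$ line, on which the form is nonzero. Thus $(v_\nu,v_\nu)\ne0$. But
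\begin{equation}
\frac{d}{dt}(v,v)=2(c,v).
\end{equation}
The left side contains the frequency $2\nu$, while the right side has none above $\nu$. This is a contradiction. In the same way, $v$ has no negative frequency, so it is constant. The oscillating terms of the equation now give $(\bv h_\nu\cdot\bv K)v=0$ for all $\nu\ne0$, whence $\bv Kv=0$.

(b) Let a bar denote complex conjugation for real $t$. The function $p=(v,\bar v)\in\R$ is real and nonzero, and $\dot p=(\lambda+\bar\lambda)p$. By (\ref{unit}) it is constant, so $\lambda+\bar\lambda=0$. Therefore $v\otimes\bar v$ solves the homogeneous equation of part (a) in $X\otimes X$. It is thus a constant invariant tensor of rank one. So $v$ stays on a fixed line preserved by the $K_a$. Since the $K_a$ are commutators of one another, they annihilate that line. \hfill$\Box$\medskip

Let $U(t)$ be the propagator of Eq.~(\ref{master}) on $M$, with $U(0)=1$, and let $E$ be the field generated over $F$ by its entries. We recall the following facts from differential Galois theory \cite{vdPS}. A field generated in this way by a fundamental matrix is called a Picard--Vessiot extension. Its differential automorphisms over the base field act by $U\mapsto Ug$, and the constant matrices $g$ form a linear algebraic group $G$. An element fixed by all of $G$ lies in the base field. If an intermediate field is itself a Picard--Vessiot extension, then $G$ maps onto its Galois group by restriction.

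Let $k\subset\C$ be the field generated by $i$, the frequencies, the components of the $\bv h_\nu$, and the matrix elements of $\bv K$ and $\D$ in a fixed basis. It is countable, so only countably many $\Gamma$ are algebraic over it. These are the values excluded in the theorem.

\medskip\noindent\textbf{Lemma 2.} \emph{If $\Gamma$ is transcendental over $k$, the Lie algebra of $G$ contains $K_x$, $K_y$, $K_z$ and $\D$.}\medskip

\emph{Proof.} By Chevalley's theorem \cite{Hum}, $G$ is the stabilizer in $GL(M)$ of a line $\C w$ in a direct sum $X$ of tensor products of copies of $M$ and its dual. Its Lie algebra consists of all operators whose action on $X$ preserves that line. We use the same symbols for the operators induced on $X$. This space has only integer spins, and the matrices of $\bv K$ and $\D$ on it have entries in $k$.

Each automorphism multiplies $y(t)=U(t)w$ by a constant. The ratios of its components therefore lie in $F$. Thus $y$ is a scalar function times a vector $v\in\R\otimes X$ with coprime components, and
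\begin{equation}
\dot v=(N+\Gamma\D+\lambda)v
\label{semi}
\end{equation}
for a scalar function $\lambda$. Since $\lambda v\in\R\otimes X$, coprimality gives $\lambda\in\R$. We shall show that all Fourier coefficients of $v$ are proportional to one vector.

Equation (\ref{semi}) is a finite set of polynomial relations over $k$ among $\Gamma$ and the Fourier coefficients of $v$ and $\lambda$. The field of complex Puiseux series in a variable $s$ is algebraically closed and has infinite transcendence degree over $k(s)$. Since $\Gamma$ is transcendental, the field generated over $k$ by $\Gamma$ and these coefficients embeds in it, with $k$ fixed and $\Gamma\mapsto s$. The embedding preserves Eq.~(\ref{semi}). It also preserves the vanishing or nonvanishing of the minors that test proportionality.

We may therefore assume that $v$ and $\lambda$ are formal Laurent series in $z=s^{1/p}$, for some integer $p\ge1$, with coefficients in $\R\otimes X$ and $\R$. They obey Eq.~(\ref{semi}) with $\Gamma$ replaced by $z^p$. Multiply $v$ by a power of $z$ so that $v=v^{(0)}+zv^{(1)}+\cdots$ with $v^{(0)}\ne0$. The equation shows that $\lambda$ has no negative powers of $z$. At order zero, Lemma 1(b) gives $v^{(0)}=f(t)u_0$, with $u_0$ constant and $\bv Ku_0=0$.

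Choose a constant linear form $\phi$ on $X$ with $\phi\bv K=0$ and $\phi(u_0)=1$. Then $u=v/\phi(v)=u_0+zu_1+\cdots$ has coefficients in $F\otimes X$. In its equation $\lambda$ cancels:
\begin{equation}
\dot u=Nu+z^p\big[\D u-\phi(\D u)\,u\big].
\end{equation}
At order $z^m$ this reads $\dot u_m=Nu_m+c$, where $c$ is a polynomial in the earlier coefficients. If those are constant, Lemma 1(a) makes $u_m$ constant. By induction $u$ is independent of $t$. All Fourier coefficients of $v=\phi(v)u$ are thus proportional, as claimed.

It follows that $y(t)$ remains on its initial line $\C w$. Hence $N(t)+\Gamma\D$ preserves this line for all $t$, and so does each of its Fourier coefficients. The oscillating ones generate the $K_a$. The constant one, $\bv h_0\cdot\bv K+\Gamma\D$, then shows that $\D$ preserves the line as well. \hfill$\Box$

\section{The least number of Riccati equations}

Suppose that $\Gamma$ is transcendental over $k$ and that $\langle O\rangle$ is obtained with $m$ Riccati equations. We must show that $r\le m$. We begin with Singer's argument \cite{Singer}, keeping count of the equations used.

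Say that a complex Lie algebra has \emph{size at most $m$} if its quotient by its solvable radical is a sum of at most $m$ copies of $sl(2)$. Sizes add in extensions, and the property passes to quotients. It also passes to subalgebras, because a Levi factor of a subalgebra embeds in the sum of copies of $sl(2)$. Each of its simple ideals projects injectively to one copy, and dimension bounds their number.

After shrinking the disc, enlarge each step of the chain $F_0\subset\dots\subset F_q$ to a Picard--Vessiot extension, with group $H_i$. For an algebraic step, adjoin all conjugates, so that $H_i$ is finite. For an integral or its exponential, $H_i$ is abelian. For a Riccati step, adjoin a fundamental matrix of
\begin{equation}
\dot x_1=\tfrac12a_1x_1+a_0x_2,\qquad \dot x_2=-a_2x_1-\tfrac12a_1x_2.
\end{equation}
Then $y=x_1/x_2$ for one of the solutions, and $H_i\subset SL(2)$. The later steps keep their form over the enlarged fields.

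Let $G_i\subset G$ be the group of $EF_i$ over $F_i$, and let $\mathfrak h_i$ be its Lie algebra. The group of $EF_{i+1}$ over $F_i$ maps onto both $G_i$ and $H_i$, and the kernel of the second map is $G_{i+1}$. Thus $G_{i+1}$ is normal in $G_i$, and $G_i/G_{i+1}$ is a quotient of $H_i$. Each $\mathfrak h_i/\mathfrak h_{i+1}$ is therefore solvable, except that at most $m$ of them may be $sl(2)$.

Let $\mathfrak n$ be the last term of the derived series of $\mathfrak h_q$, so that $\mathfrak n=[\mathfrak n,\mathfrak n]$. A standard argument shows that it is an ideal of $\mathfrak h_0$. If it is an ideal of $\mathfrak h_{i+1}$, the Jacobi identity gives
\begin{equation}
[\mathfrak h_i,\mathfrak n]\subset[[\mathfrak h_i,\mathfrak n],\mathfrak n]\subset[\mathfrak h_{i+1},\mathfrak n]\subset\mathfrak n,
\end{equation}
and we descend in $i$. Since $\mathfrak h_q/\mathfrak n$ is solvable, $\mathfrak h_0/\mathfrak n$ has size at most $m$.

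Now define
\begin{equation}
Y=\{x\in M:\ \Tr[O\,U(t)x]\equiv0\},\qquad Z=\{x\in M:\ \mathfrak nx\subset Y\}.
\end{equation}
Applying the automorphisms to the identity defining $Y$ shows that $Y$ is invariant under $G$. Since $\mathfrak n$ is an ideal, $Z$ is invariant under $\mathfrak h_0$. Moreover $Y\subset Z$, and $\mathfrak n$ acts as zero on $Z/Y$. Finally, $G_q$ fixes $\langle O\rangle=\Tr[O\,U\rho_0]\in F_q$. Hence $(g-1)\rho_0\in Y$ for all $g\in G_q$, and so $\rho_0\in Z$.

Let $\mathfrak g$ be the complex Lie algebra generated by $\bv K$ and $\D$. By Lemma 2, $\mathfrak g\subset\mathfrak h_0$. A subspace invariant under $\bv K$ is a sum of multipoles, because no spin occurs twice in $M$. Invariance under $\D$ means that this set of ranks is closed under the arrows. Thus $Z$ contains every rank reachable from $\rho_0$. Setting $t=0$ shows that $Y$ contains no rank present in $O$, and hence none from which such a rank can be reached.

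Every active cluster therefore occurs in $Z/Y$. The image of $\mathfrak g$ on $Z/Y$ is a subalgebra of a quotient of $\mathfrak h_0/\mathfrak n$. Keeping only the diagonal blocks of the active clusters is a further quotient, which we call $\bar{\mathfrak g}$. We conclude that $\bar{\mathfrak g}$ has size at most $m$.

Consider one active cluster $S\ne\{0\}$. Its ranks are mutually reachable, so $\bar{\mathfrak g}$ acts irreducibly on $V_S$. An irreducible complex Lie algebra of matrices is semisimple apart from scalars \cite{Hum2}. In our case the semisimple part is a sum of $p\ge1$ copies of $sl(2)$, and $V_S$ is a tensor product of $p$ nonzero spins $j_1,\dots,j_p$.

The projection of the triple $\bv K$ on each copy is either zero or an isomorphism. It cannot be zero, because every multipole in $V_S$ would then be repeated. Thus $\bv K=\sum_i\bv K^{(i)}$. In the addition of $p$ nonzero spins with $p\ge2$, the total spin $\sum_ij_i-1$ occurs $p-1$ times. As no multipole is repeated, $p\le2$.

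If $p=1$, the cluster has form (A), with real parameters because $\D$ preserves hermiticity. If $p=2$, then $j_1\ne j_2$, because $0\notin S$, and we label the spins so that $j_1>j_2$. The block $\D_S$ has the form (\ref{so4}), with $\bv d\ne0$ by irreducibility. Preservation of hermiticity makes $\gamma$ and every $\bv b+c_l\bv d$ real. The $c_l$ are distinct, so $\bv b$ and $\bv d$ are real, and then so are $\alpha_l$ and $\beta_l$. This is form (B). All active clusters are therefore regular.

It remains to count the shifts. Let the distinct ones be $\bv b_1,\dots,\bv b_r$. Let $\bv K^{[i]}$ be the sum of the triples, over all active clusters, that carry the shift $\bv b_i$. These are $r$ nonzero commuting triples. On the diagonal blocks,
\begin{equation}
\bv K=\sum_i\bv K^{[i]},\qquad
\D=\sum_i\bv b_i\cdot\bv K^{[i]}+(\text{a scalar on each cluster}).
\end{equation}
Consider the tuples $(f_1,\dots,f_r)$ for which all three components of $\sum_if_i\bv K^{[i]}$ lie in $\bar{\mathfrak g}$. They form a linear space containing $(1,\dots,1)$. Taking commutators shows that it is closed under componentwise products. For two different Cartesian indices $a,a'$,
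\begin{equation}
[K_a,[K_{a'},\D]]=\sum_i(\bv b_i)_a\,K^{[i]}_{a'}.
\end{equation}
Commuting this with $\bv K$ shows that each Cartesian component of the shifts gives such a tuple. Polynomials take arbitrary values at $r$ distinct points, so every tuple occurs. Hence $\bar{\mathfrak g}$ contains $r$ commuting copies of $sl(2)$, and $r\le m$. This completes the proof of the theorem.

The conditions on the field cannot simply be omitted. If $\D$ commutes with $K_z$, a field along $z$, or one rotating uniformly about $z$, leads to an elementary solution in a rotating frame.

Exceptional values of $\Gamma$ also occur. For $n=2$, consider the Bloch equation
\begin{equation}
\dot{\bv p}=\bv h\times\bv p+\Gamma[(p_y,p_x,0)-\gamma\bv p],\qquad
\bv h=(A\cos\omega t,\,B\sin\omega t,\,0),
\end{equation}
with $B>A>0$, $\omega>0$, and $\gamma$ large enough for complete positivity. The field satisfies (i) and (ii), and the cluster $\{1\}$ is not regular. Yet at $\Gamma=\omega(B^2-A^2)/(2AB)$, substitution verifies the elementary solution
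\begin{equation}
\bv p\propto e^{-\Gamma\gamma t}\Big(A\cos\omega t,\ B\sin\omega t,\ -\frac{\omega(A^2+B^2)}{2AB}\Big).
\end{equation}

\section{Three levels with decay, dephasing and detuning}

For $n=3$, the full evolution has finite $r$ in just two situations. In the first, at least one of $\D_{12}$ and $\D_{21}$ vanishes, and $\D_{ll}=-\gamma_l+\bv b_l\cdot\bv K$ for $l=1,2$. One equation is needed if $\bv b_1=\bv b_2$, and two otherwise. In the second, dipole and quadrupole form a band, with
\begin{equation}
c_1=\tfrac32,\qquad c_2=\tfrac12,\qquad\alpha_2\beta_2=-\tfrac34.
\end{equation}
The eight traceless components of $\rho$ then behave as a spin $\frac32$ and a spin $\frac12$ in different fields, and two equations are needed. In both situations the source term $\D\mathcal I$ is arbitrary.

As an example of the first kind, label the levels by $J_z=+,0,-$. Take $H_0=0$ and the three Lindblad operators $|-\rangle\langle0|$, $|+\rangle\langle-|$ and $|+\rangle\langle+|$. They describe a pumping cascade with dephasing of the final level, and give
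\begin{equation}
\D\rho=|-\rangle\langle-|\,\Tr\rho+J_z\Tr(J_z^2\rho)-\rho.
\end{equation}
This generator is not rotationally invariant and it couples different multipoles. However, its only arrows are $0\to1$, $0\to2$ and $2\to1$, and $\D_{11}=\D_{22}=-1$. One Riccati equation therefore suffices.

Let $W(t)=W[\bv h;\bv K]$, and let $R(t,\tau)$ be the rotation corresponding to $W(t)W(\tau)^{-1}$. With $\kappa=\langle J_z^2\rangle-\frac23$, Eq.~(\ref{duhamel}) gives
\begin{align}
\kappa(t)&=e^{-\Gamma t}\,\Tr\big[(J_z^2-\tfrac23)\,W(t)\rho_0\big]
+\frac\Gamma6\int_0^te^{-\Gamma(t-\tau)}\big[3R_{zz}(t,\tau)^2-1\big]\,d\tau,\\
\langle\bv J\rangle(t)&=e^{-\Gamma t}R(t,0)\langle\bv J\rangle(0)
+\Gamma\int_0^te^{-\Gamma(t-\tau)}\big[2\kappa(\tau)+\tfrac13\big]R(t,\tau)\hat{\bv z}\,d\tau.
\end{align}
In contrast to the model of \cite{RZ03}, the entropy need not be monotonic. With no field and initial state $|0\rangle$, it rises from zero and returns to zero as $\rho$ approaches $|+\rangle\langle+|$.

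We turn to the arrangement of levels used in \cite{RZ03}, in which
\begin{equation}
J_x=|2\rangle\langle3|+|3\rangle\langle2|,\qquad
J_y=i|3\rangle\langle1|-i|1\rangle\langle3|,\qquad
J_z=|1\rangle\langle2|+|2\rangle\langle1|,
\end{equation}
and $\bv h=(B\cos(\omega t+\delta),\,0,\,A\cos\Omega t)$. Let $AB\ne0$ and $\Omega,\omega>0$. Conditions (i) and (ii) hold whenever $\Omega\ne\omega$. For $\Omega=\omega$ they hold if $\sin\delta\ne0$ and $A^2+B^2e^{2i\delta}\ne0$. This covers the fields in Figs.\ 3--8 of that paper, but not its examples with $\Omega=0$ or with two fields in phase.

In the usual description of decay, dephasing and detuning, $\D$ acts on the populations by a rate equation and on the coherences by
\begin{equation}
\D|a\rangle\langle b|=-(\gamma_{ab}+i\omega_{ab})|a\rangle\langle b|,\qquad a\ne b.
\label{rates}
\end{equation}
Under the conditions of the theorem, the following alternative holds. \emph{Either $\D\rho=\gamma(\sigma\Tr\rho-\rho)$ for a diagonal state $\sigma$, and one Riccati equation solves the problem, or no level population, for any pure initial state, can be obtained with finitely many Riccati equations.}

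To prove this, note that the three half-turns $e^{-i\pi J_a}=\mathcal I-2J_a^2$ are diagonal matrices. Conjugation by them therefore commutes with $\D$. No nonzero vector is invariant under all three, so a diagonal block of the form $-\gamma+\bv b_l\cdot\bv K$ must have $\bv b_l=0$. A regular band would require $\bv b+\frac32\bv d=\bv b+\frac12\bv d=0$, which contradicts $\bv d\ne0$.

For each pair of levels, one Hermitian quadrature of the coherence lies in $V_1$ and the other in $V_2$. If some $\omega_{ab}\ne0$, Eq.~(\ref{rates}) couples them in both directions. Then $\{1,2\}$ is a cluster, and it is not regular. If all $\omega_{ab}$ vanish, then $\{2\}$ is a cluster, and it is regular only if $\D_{22}=-\gamma$. Since $V_2$ also contains the traceless diagonal matrices, this forces all coherences and all population differences to relax at the same rate $\gamma$. That is the first alternative.

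In every other case, the cluster containing rank $2$ is not regular. Rank $2$ is present in every pure state, because a unit-trace Hermitian matrix in $V_0\oplus V_1$ has $\frac13$ as an eigenvalue. It is thus present both in $\rho_0$ and in $O=|a\rangle\langle a|$. The cluster is active, and $r=\infty$.

The second alternative includes spontaneous emission from the middle level of a $\Lambda$ system. It also includes unequal level energies added to the uniform decoherence of \cite{RZ03}, the extension postponed there and treated through coupled equations in \cite{RZ05}. For the fields considered here, and outside a countable set of $\Gamma$, no reordering of exponentials or other choice of variables can reduce those equations to scalar Riccati equations and quadratures.

\section{Summary}

For an $n$-level system driven through its spin operators, the multipole blocks of the Lindblad generator determine how many scalar Riccati equations an expectation value requires. Each active cluster must be a single multipole or an $so(4)$ band, and each distinct shift then costs one equation. The resulting solutions are valid for arbitrary fields. They extend uniform decoherence to a single-equation family with $28$ parameters for three levels, and with about half of all parameters for many levels. For sums of sinusoidal fields that satisfy (i) and (ii), the count is optimal at all but countably many decoherence strengths, and an explicit example shows that exceptional strengths exist.

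\end{document}
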